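\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\re}{\operatorname{Re}}
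\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Function algebras and nuclearity]{Maximal tensor products of analytic function algebras and nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded domain in $\bbC^d$ with $C^2$ boundary and let $A(\Omega)$ be the algebra of continuous functions on $\ol\Omega$ that are holomorphic in $\Omega$. We determine the unital $\ca$-algebras $\fB$ for which $A(\Omega)\otimes_{\min}\fB=A(\Omega)\otimes_{\max}\fB$. If $\Omega$ is conformally a disc or an annulus, equality holds for every $\fB$. For every other $\Omega$, it holds if and only if $\fB$ is nuclear. The same alternative holds for polydiscs, with the change occurring between two and three variables.

As an application, we characterize injective von Neumann algebras and amenable groups by means of the unitary dilations of three commuting contractions.
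\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In this paper we decide which of the classical algebras of analytic functions are $\ca$-nuclear (Definition \ref{def:nuc}). A commutative $\ca$-algebra has a unique tensor product with every $\ca$-algebra, and the problem is whether its subalgebra $A(\Omega)$ inherits this property. Our main result, Theorem \ref{main}, gives the answer for all bounded domains with $C^2$ boundary, in any dimension, and for all polydiscs. The algebra $A(\Omega)$ is $\ca$-nuclear for the bidisc and for planar domains with at most one hole. In all other cases it fails as badly as possible: the minimal and maximal tensor products differ for \textit{every} non-nuclear $\ca$-algebra. These cases include the tridisc, the ball of $\bbC^2$ and the disc with two holes.

The maximal tensor product of non-selfadjoint algebras was introduced by Paulsen and Power \cite{PP}, who treated the disc algebra, and $\ca$-nuclearity was studied systematically by Blecher and Duncan \cite{BD}. The positive answer for the bidisc follows from known versions of Ando's theorem \cite{Sol, KK}, and we include it only for completeness. In the negative direction, Kavruk \cite{Kav} found finite dimensional operator systems that detect nuclearity. Harris and Kim \cite{HK} turned them into algebras of triangular $2\times2$ operator matrices with the same property. Recently Harris \cite{Har} obtained a three dimensional detector, and Zhao, Dong and Tao \cite{ZDT} showed that $\ca_r(\mathbb{F}_2)$ is one. Parrott's construction \cite{Par} can be used to move Kavruk's examples to the unit balls of specially chosen normed spaces. To our knowledge, however, the problem was open for the annulus, for the other multiply connected planar domains, for the Euclidean balls in two or more variables and for the tridisc.

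In terms of dilations, we are asking whether a representation that has a normal boundary dilation also has one that respects its selfadjoint commutant. This differs from the rational dilation problem \cite{Ag, AHR, DM}, which asks whether a dilation exists at all. In particular, the obstruction found here never occurs for matrices. We do borrow the function theory of \cite{AHR, DM}, as well as Agler's decompositions \cite{Ag2} and the factorization theorems of Blecher and Paulsen \cite{BP}. Our method is to store two arbitrary elements of a von Neumann algebra in an extremal analytic function, in such a way that they can be recovered from any decomposition of that function.

Throughout, $\ca$-algebras and their $*$-representations are unital, and a \textit{representation} of a uniform algebra is a unital completely contractive homomorphism into some $B(\H)$. We abbreviate ``unital completely positive'' to u.c.p., and we write $\odot$ for the algebraic tensor product.

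\begin{defn}\label{def:nuc}
Let $\A$ be a uniform algebra on $X$ and let $\fB$ be a $\ca$-algebra. The minimal norm of a matrix $F$ over $\A\odot\fB$ is $\sup_{x\in X}\|F(x)\|$. Its maximal norm is $\sup\|(\rho\cdot\sigma)(F)\|$, taken over all representations $\rho$ of $\A$ and $*$-representations $\sigma$ of $\fB$ with commuting ranges. We write $\A\otimes_{\min}\fB=\A\otimes_{\max}\fB$ if the two norms agree for all $F$. The algebra $\A$ is \textit{$\ca$-nuclear} if this holds for every $\fB$. It \textit{detects nuclearity} if this holds exactly when $\fB$ is nuclear.
\end{defn}

We will work with the following von Neumann algebraic form of the question.

\begin{defn}
A uniform algebra $\A$ on $X$ \textit{dilates inside} a von Neumann algebra $\M$ if every representation $\A\to\M$ extends to a u.c.p. map $C(X)\to\M$.
\end{defn}

Finally, we record the two factorization theorems that we need \cite{BP}; see also \cite[Chapter 18]{Pau}. The matrices in them may be rectangular.
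\begin{itemize}
\item[(F1)] A matrix over $\A\odot\fB$ of maximal norm less than $1$ is a finite product of matrices of norm less than $1$, each of which is either over $\A$ or over $\fB$.
\item[(F2)] Suppose that all unital contractive homomorphisms of $\A$ into Hilbert space operators are completely contractive. Then a matrix over $\A$ of norm less than $1$ is a finite product of matrices of norm less than $1$, each of which is either scalar or diagonal over $\A$.
\end{itemize}

\section{Agler decompositions over a von Neumann algebra}

Our first lemma is standard. It connects the two definitions above, and it shows that the second does not depend on the choice of $X$.

\begin{lem}\label{ext}
Let $\rho$ be a representation of a uniform algebra $\A$ on $X$, commuting with a $*$-representation $\sigma$ of $\fB$. Then $\rho\cdot\sigma$ is completely contractive for the minimal norm if and only if $\rho$ extends to a u.c.p. map $C(X)\to\sigma(\fB)'$. Hence $\A\otimes_{\min}\fB=\A\otimes_{\max}\fB$ if and only if $\A$ dilates inside $\sigma(\fB)'$ for every $\sigma$.
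\end{lem}

\begin{proof}
If $\rho\cdot\sigma$ is completely contractive, then Arveson's theorem \cite{Arv} extends it to a u.c.p. map on $C(X)\otimes\fB$. The multiplicative domain of the extension contains $1\otimes\fB$, so the image of $C(X)\otimes1$ commutes with $\sigma(\fB)$. Conversely, two u.c.p. maps with commuting ranges define a u.c.p. map on $C(X)\otimes_{\max}\fB=C(X)\otimes_{\min}\fB$.
\end{proof}

From now on $\M\subseteq B(\H)$ is a von Neumann algebra and $\N=\M'$. By a \textit{model} for $\M$ we mean a $*$-representation $\pi$ of $B(\H)$ on a Hilbert space $\K$, together with an isometry $V:\H\to\K$ such that $\pi(m)V=Vm$ for $m\in\M$. To a model we attach the von Neumann algebra
\[
\C(\pi,V)=\big(V^*\pi(B(\H))V\big)'\subseteq\N.
\]
Suppose that $s\in\pi(B(\H))'$ and $b\in B(\H)$ are both selfadjoint or both unitary. Then a direct calculation gives
\begin{equation}\label{member}
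sV=Vb\quad\Longrightarrow\quad b\in\C(\pi,V).
\end{equation}

\begin{lem}\label{inj}
Assume that for every $k$ and all selfadjoint $X_1,X_2\in M_k(\N)$, the algebra $\M\otimes1_k$ has a model with $X_1,X_2\in\C(\pi,V)$. Then $\M$ is injective.
\end{lem}

\begin{proof}
Given selfadjoint $b_1,\dots,b_k\in\N$, take
\[
X_1=\diag(1,\dots,k),\qquad X_2=\diag(b_1,\dots,b_k)+S+S^*,
\]
where $S$ is the $k\times k$ shift. An operator commuting with $X_1$ and $X_2$ has the form $y\otimes 1_k$ with $y\in\{b_1,\dots,b_k\}'$. Thus the formula $E(y)\otimes1_k=V^*\pi(y\otimes1_k)V$ defines a u.c.p. map $E:B(\H)\to\{b_1,\dots,b_k\}'$ that fixes $\M$. As the set $\{b_1,\dots,b_k\}$ increases, any point-weak$^*$ cluster point of these maps is a u.c.p. projection onto $\N'=\M$.
\end{proof}

All of our models will be ultraproducts. Given a net $(n_\alpha)$ of positive integers, fix an ultrafilter refining the order filter. Let $\K$ be the ultraproduct of the spaces $\H^{n_\alpha}$ and put $\pi(y)=(y\otimes 1_{n_\alpha})_\alpha$. A bounded net of \textit{scalar} $n_\alpha\times n_\alpha$ matrices then defines an element of $\pi(B(\H))'$. A net of columns $v_\alpha\in M_{n_\alpha,1}(\N)$, with $\lim\|v_\alpha\xi\|\le c\|\xi\|$ for all $\xi$, defines an operator $v:\H\to\K$ such that $\pi(m)v=vm$ for $m\in\M$.

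\begin{defn}
Let $D$ be a domain. A holomorphic function $F:D\to M_{l,k}(\N)$ has an \textit{Agler decomposition over $\N$} if there are holomorphic functions $G:D\to M_n(\bbC)$ and $h:D\to M_{n,k}(\N)$, with $\|G(z)\|<1$ for all $z$, such that
\begin{equation}\label{agler}
1-F(w)^*F(z)=h(w)^*\big(1-G(w)^*G(z)\big)h(z),\qquad z,w\in D.
\end{equation}
We denote by $\cS(D,\N)$ the set of holomorphic functions that are pointwise strong limits of nets of such functions.
\end{defn}

Functions in $\cS(D,\N)$ take contractive values. These classes are preserved by composition with holomorphic maps $D'\to D$. It makes no difference whether a matrix over $M_k(\N)$ is decomposed over $M_k(\N)$ or over $\N$: in one direction we replace $G$ by $G\otimes1_k$, and in the other we add zero rows to $h$. Our hypotheses will therefore pass from $\M$ to $\M\otimes1_k$, and we only need to check the case $k=1$ of Lemma \ref{inj}.

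We may also require that $G(a)=0$ at a given point $a$. Indeed, put $c=G(a)$ and replace $G$ and $h$ by
\[
(1-cc^*)^{-1/2}(G-c)(1-c^*G)^{-1}(1-c^*c)^{1/2}
\]
and $(1-c^*c)^{-1/2}(1-c^*G)h$, respectively. If $G$ is diagonal, it remains so.

\begin{prop}\label{decomp}
Let $\Omega$ be a bounded domain and assume that $A(\Omega)$ dilates inside $\M\vt B(\ell^2)$. Then every matrix $F$ over $A(\Omega)\odot\N$ of minimal norm at most $1$ belongs to $\cS(\Omega,\N)$.
\end{prop}

\begin{proof}
A matrix over $A(\Omega)$ of norm less than $1$ has a decomposition, with $G$ the same matrix padded by zeros. A constant contraction $b$ over $\N$ has one with $G=0$ and $h=(1-b^*b)^{1/2}$. If $F_1$ and $F_2$ have decompositions $(G_i,h_i)$, then $F_1F_2$ has the decomposition given by $G_2\oplus G_1$ and the column $(h_2,h_1F_2)$. By (F1), every matrix of maximal norm less than $1$ has a decomposition.

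After padding $F$ with zeros and passing to $M_k(\N)$, we may assume that $F\in A(\Omega)\odot\N$. Suppose that $F$ is not in the pointwise strong closure of the open unit ball of the maximal norm. By the Hahn--Banach theorem, there is a functional
\[
\varphi(F')=\sum_{j=1}^r\langle F'(z_j)\xi_j,\eta_j\rangle
\]
which is contractive for the maximal norm and satisfies $|\varphi(F)|>1$. Extend $\varphi$ to a $\ca$-algebra containing the maximal tensor product. This gives commuting $\rho$ and $\sigma$, and vectors $\xi,\eta$ of norm at most $1$, such that $\varphi(f\otimes b)=\langle\rho(f)\sigma(b)\xi,\eta\rangle$.

The projection onto the normal part of $\sigma$ lies in $\sigma(\N)''$, so it commutes with $\rho$. Since $\varphi(f\otimes\cdot)$ is normal, we may discard the singular part. We may also restrict to the smallest subspace that contains $\xi$ and reduces $\rho$ and $\sigma$. As $A(\Omega)$ is separable, $\sigma$ is now a countable direct sum of cyclic normal representations. It is therefore a subrepresentation of the action of $\N$ on $\H\otimes\ell^2$, and $\sigma(\N)'$ is a corner of $\M\vt B(\ell^2)$.

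Adding a point evaluation in the complementary corner, we obtain a representation of $A(\Omega)$ into $\M\vt B(\ell^2)$ that has $\rho$ as a direct summand. The hypothesis and Lemma \ref{ext} give $\|(\rho\cdot\sigma)(F)\|\le1$, contradicting $|\varphi(F)|>1$.
\end{proof}

\section{Planar domains}

Let $\Omega\subseteq\bbC$ be a bounded domain with $C^2$ boundary and $n$ holes. By the theorems of Koebe and Carath\'eodory, we may assume that $\Omega$ is bounded by disjoint circles $\Gamma_0,\dots,\Gamma_n$ with centres $c_0,\dots,c_n$, the outer one being $\Gamma_0$. Fix $a\in\Omega$.

We recall some classical function theory; see \cite{AHR, DM}. Let $P(z,\zeta)$ be the Poisson kernel with respect to the harmonic measure $\omega$ at $a$. For each $\zeta\in\partial\Omega$ there are unique real numbers $q_1(\zeta),\dots,q_n(\zeta)$ and a unique holomorphic function $K(\cdot,\zeta)$ such that $K(a,\zeta)=1$ and
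\[
\re K(z,\zeta)=P(z,\zeta)-\sum_{j=1}^nq_j(\zeta)\log\left|\frac{z-c_j}{a-c_j}\right|.
\]
These depend real analytically on $\zeta$. Put $q_0=1$. The holomorphic functions $\Phi:\Omega\to B(\H)$ with $\re\Phi\ge0$ are exactly those of the form
\begin{equation}\label{herg}
\Phi(z)=i\im\Phi(a)+\int_{\partial\Omega}K(z,\zeta)\,d\mu(\zeta),
\end{equation}
where $\mu$ is a positive operator measure with $\int q_j\,d\mu=0$ for $1\le j\le n$. The measure is determined by $\Phi$.

For each $p=(p_0,\dots,p_n)\in\Gamma_0\times\dots\times\Gamma_n$, the matrix $[q_j(p_i)]_{j,i=0}^n$ is invertible, and the solution of
\begin{equation}\label{tau}
\sum_{i=0}^nq_j(p_i)\tau_i=\delta_{j0},\qquad 0\le j\le n,
\end{equation}
satisfies $\tau_i>0$. To see this, replace $q_0$ by $-(q_1+\dots+q_n)$. The resulting matrix has zero column sums, and its off-diagonal entries are positive by Hopf's lemma. By the Perron--Frobenius theorem, its kernel is spanned by a strictly positive vector. Both assertions follow.

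\begin{lem}\label{approx}
Every holomorphic function $F$ from $\Omega$ into the closed unit ball of $\N$ is a locally uniform limit of elements of $A(\Omega)\odot\N$ of minimal norm less than $1$.
\end{lem}

\begin{proof}
By Cauchy's formula, $F=F_0+\dots+F_n$, where $F_0$ is holomorphic inside $\Gamma_0$, and $F_j$ is holomorphic outside $\Gamma_j$ and vanishes at infinity for $j\geq1$. For $r<1$ close to $1$, put $r_0(z)=c_0+r(z-c_0)$ and $r_j(z)=c_j+(z-c_j)/r$. Then $F^r=\sum_jF_j\circ r_j$ is holomorphic near $\ol\Omega$ and tends to $F$ locally uniformly.

On $\Gamma_j$ we have $F^r-F\circ r_j\to0$ uniformly, because the functions $F_i$ with $i\ne j$ are holomorphic near $\Gamma_j$. Hence $\limsup_{r\to1}\|F^r\|_\infty\le1$. It remains to truncate the power series of the summands and rescale.
\end{proof}

\begin{defn}
A positive $B(\H)$-valued measure $\mu$ on $\partial\Omega$ is \textit{rigid} if $\int q_j\,d\mu=\delta_{j0}1$ for $0\le j\le n$ and
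\[
\mu=\sum_{i=0}^nW_i^*E_i(\cdot)W_i,
\]
where each $W_i$ is invertible, each $E_i$ is a spectral measure on $\Gamma_i$ with $E_i(\Gamma_i)=1_\H$, and the operator matrix $\big[W_i^*\int q_j\,dE_i\big]_{j,i=0}^n$ is injective. In that case we write
\[
\Phi_\mu(z)=\int K(z,\zeta)\,d\mu(\zeta),\qquad F_\mu=(\Phi_\mu-1)(\Phi_\mu+1)^{-1}.
\]
\end{defn}

Note that $F_\mu$ is contractive and $F_\mu(a)=0$. The next lemma is the key to both the negative and the positive result of this section. It combines Agler's lurking isometry argument \cite{Ag2} with the fact that rigid measures are maximal, in the spirit of \cite{DM2}.

\begin{lem}\label{rigid}
Let $\mu$ be a rigid measure with values in $\N$. Suppose that $F=F_\mu$ is the pointwise strong limit of a net of functions with Agler decompositions $(G_\alpha,h_\alpha)$ over $\N$, where $G_\alpha(a)=0$. Let $G(z)$ and $h(z)$ be the operators that these nets define in the ultraproduct, and put $V=h(a)$. Then $(\pi,V)$ is a model for $\M$, and
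\[
G(w)^*G(z)V=VF(w)^*F(z),\qquad z,w\in\Omega.
\]
\end{lem}

\begin{proof}
By the Schwarz lemma, $\|G_\alpha(z)\|\le c(z)<1$ with $c(z)$ independent of $\alpha$. Hence $\|h_\alpha(z)\|^2\le(1-c(z)^2)^{-1}$. Thus $G$ and $h$ are well defined, $G$ is holomorphic, and (\ref{agler}) holds for $F$, $G$ and $h$. Taking $z=w=a$ shows that $V$ is an isometry.

Put $\Phi=\Phi_\mu$ and $g(z)=h(z)(1-F(z))^{-1}$. Then
\[
g(w)^*\big(1-G(w)^*G(z)\big)g(z)=\tfrac12\big(\Phi(w)^*+\Phi(z)\big),
\]
and in particular $V^*g(z)=\frac12(1+\Phi(z))$. These two identities give
\[
(g(w)-V)^*(g(z)-V)=g(w)^*G(w)^*G(z)g(z).
\]
So there is a partial isometry $U$ on $\K$ with $UG(z)g(z)=g(z)-V$, whose initial space is spanned by the ranges of the operators $G(z)g(z)$. Therefore $g(z)=(1-UG(z))^{-1}V$. The function
\[
\Psi(z)=(1+UG(z))(1-UG(z))^{-1}
\]
has positive real part, $\Psi(a)=1$, and $V^*\Psi V=\Phi$. Its measure $\nu$ in (\ref{herg}) thus satisfies $V^*\nu V=\mu$.

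\medskip
\textbf{Claim:} \textit{The subspace $V\H$ reduces $\nu$.}
\smallskip

Let $\nu=R^*E(\cdot)R$ be a Naimark dilation. The reducing subspace for $E$ generated by $RV\H$ carries the minimal Naimark dilation of $\mu$. Since the $W_i$ are invertible and the $\Gamma_i$ are disjoint, we may identify this subspace with $\H^{n+1}$ so that $E$ acts as $\bigoplus_iE_i$ and $RV$ is the column $(W_i)_i$. Let $\eta\perp V\H$ and let $(b_i)_i$ be the projection of $R\eta$ onto this subspace. For every bounded Borel function $f$,
\[
V^*\Big(\int f\,d\nu\Big)\eta=\sum_{i=0}^nW_i^*\Big(\int f\,dE_i\Big)b_i.
\]
For $f=q_j$ the left side is $\delta_{j0}V^*\eta=0$. Rigidity forces $b_i=0$ for all $i$. Hence the left side vanishes for every $f$, and the Claim follows.

\medskip
By the Claim, $V\H$ reduces $\Psi(z)$ and hence its Cayley transform $UG(z)$. Thus $UG(z)V=VF(z)$ and $(UG(z))^*V=VF(z)^*$. It follows that $g(z)=V(1-F(z))^{-1}$, so $G(z)V\H$ lies in the initial space of $U$. Consequently,
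\[
G(w)^*G(z)V=(UG(w))^*UG(z)V=VF(w)^*F(z).\qedhere
\]
\end{proof}

With two holes, there are enough rigid measures to encode two arbitrary operators.

\begin{thm}\label{holes}
Assume that $n\ge2$. If $A(\Omega)$ dilates inside $\M\vt B(\ell^2)$, then $\M$ is injective.
\end{thm}

\begin{proof}
We start with scalar measures. For $p\in\Gamma_0\times\dots\times\Gamma_n$, let $\mu_p=\sum_i\tau_i\delta_{p_i}$, with $\tau$ as in (\ref{tau}), and put $f_p=F_{\mu_p}$. The map $p\mapsto f_p$ is injective, since $f_p$ determines $\mu_p$. Also $f_p\ne0$, since $\mu_p\neq\omega$. For $z\in\Omega$, consider the smooth function $\lambda_z(p)=|f_p(z)|^2$.

\medskip
\textbf{Claim:} \textit{There are $p$, $z_1$ and $z_2$ such that $d\lambda_{z_1}$ and $d\lambda_{z_2}$ are linearly independent at $p$.}
\smallskip

Suppose not. Then all the $\lambda_z$ are constant on some embedded two dimensional disc. This is clear if all their differentials vanish identically. Otherwise we take the disc inside a level set of some $\lambda_z$, near a point where $d\lambda_z\ne0$; that level set has dimension $n\ge2$. Holomorphic functions with the same modulus differ by a unimodular constant. So on this disc $f_p=c(p)f_{p'}$, where $p'$ is fixed and $c$ is a continuous injection into $\bbT$. No such injection exists, and the Claim follows.

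\medskip
Fix $p$, $z_1$, $z_2$ as in the Claim, and put $p_j(t)=c_j+e^{it}(p_j-c_j)$. Choose indices $i_1\neq i_2$ such that the Jacobian $J\in M_2(\mathbb R)$ of $(\lambda_{z_1},\lambda_{z_2})$ at $p$, with respect to the parameters on $\Gamma_{i_1}$ and $\Gamma_{i_2}$, is invertible.

Let $X=(X_1,X_2)$ be a pair of selfadjoint elements of $\N$ of small norm. Let $E_{i_1}$ and $E_{i_2}$ be the spectral measures of the normal operators $p_{i_1}(X_1)$ and $p_{i_2}(X_2)$. For the other indices let $E_i=\delta_{p_i}1$. The operators $\int q_j\,dE_i$ and $\int K(z,\cdot)\,dE_i$ are given by convergent power series in $X$, for fixed $z$. Consider the equations
\[
\sum_{i=0}^nW_i\Big(\int q_j\,dE_i\Big)W_i=\delta_{j0}1,\qquad0\le j\le n,
\]
in selfadjoint unknowns $W_i\in\N$. At $X=0$ they have the solution $W_i=\sqrt{\tau_i}\,1$. The derivative in $W$ at this solution is the invertible scalar matrix $[2\sqrt{\tau_i}\,q_j(p_i)]$. The implicit function theorem therefore gives a $C^1$ solution $W(X)$ near $X=0$. It is obtained by successive approximation, so its entries lie in $\ca(1,X)$.

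For small $X$ the measure $\sum_iW_iE_i(\cdot)W_i$ is rigid, because the $W_i$ and the relevant operator matrix are invertible at $X=0$. Let $F_X$ be the associated contractive function, and put
\[
\Lambda(X)=\big(F_X(z_1)^*F_X(z_1),\ F_X(z_2)^*F_X(z_2)\big).
\]
Then $\Lambda$ is a $C^1$ map on small selfadjoint pairs, and the entries of $\Lambda(X)$ lie in $\ca(1,X)$. On pairs of the form $(Y,0)$ or $(0,Y)$ it is given by the functional calculus of the scalar map. Hence its derivative at $0$ is multiplication by $J$. By the contraction principle, every sufficiently small $X$ is the limit of the sequence
\[
Y_0=0,\qquad Y_{m+1}=Y_m-J^{-1}\big(\Lambda(Y_m)-\Lambda(X)\big).
\]
By induction, the entries of each $Y_m$ lie in $\ca(1,\Lambda(X))$. Therefore
\begin{equation}\label{recover}
X_1,X_2\in\ca(1,\Lambda(X)).
\end{equation}

By Lemma \ref{approx} and Proposition \ref{decomp}, $F_X\in\cS(\Omega,\N)$. Lemma \ref{rigid} and (\ref{member}) then give a model such that $\C(\pi,V)$ contains both entries of $\Lambda(X)$. By (\ref{recover}) it contains $X_1$ and $X_2$. The smallness of $X$ is removed by scaling, and Lemma \ref{inj} applies.
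\end{proof}

With one hole, Lemma \ref{rigid} works in the opposite direction. We use Agler's theorem \cite{Ag} that, for an annulus $\Omega$, every unital contractive homomorphism $A(\Omega)\to B(\H)$ is completely contractive. The second step below is an operator analogue of McCullough's diagonalization of matrix functions on the annulus \cite{McC}.

\begin{thm}\label{annulus}
Assume that $n\le1$. Then $A(\Omega)$ dilates inside every von Neumann algebra.
\end{thm}

\begin{proof}
Let $\rho:A(\Omega)\to\M$ be a representation and put $T=\rho(z)$. If $\Omega=\bbD$, any u.c.p. extension of $\rho$ to $C(\bbT)$ takes its values in $\ca(1,T)\subseteq\M$. So let $\Omega=\{r<|z|<1\}$.

For an $\N$-valued function $\Phi=\sum_j\Phi_jz^j$ holomorphic near $\ol\Omega$, put $\Phi(T)=\sum_j\Phi_jT^j$. The series converges absolutely, and $\Phi\mapsto\Phi(T)$ is multiplicative. By Lemma \ref{ext}, it suffices to show that $\|F(T)\|\le1$ for every Laurent polynomial $F$ over $\N$ with $\|F\|_\infty<1$; matrices are handled by passing to $\M\otimes1_k$. Equivalently, we must show that $\re\Phi(T)\ge0$ for $\Phi=(1+F)(1-F)^{-1}$.

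\smallskip
\textit{Step 1: dilation to a rigid measure.} The measure of $\Phi$ is $d\mu=\re\Phi\,d\omega$. By (\ref{tau}), the function $q=q_1$ does not vanish and has opposite signs on $\Gamma_0$ and $\Gamma_1$. So the invertible operator $c=\int_{\Gamma_i}|q|\,d\mu$ does not depend on $i$. The maps
\[
V_i:\H\to L^2(\Gamma_i,\omega;\H),\qquad V_i\xi=(|q|\re\Phi)^{1/2}c^{-1/2}\xi,
\]
are isometries intertwining the actions of $\M$. Regard each target as the first summand of its infinite ampliation, and identify the ampliation with $\wt\H=\H\otimes\ell^2$.

In $\wt\N=\N\vt B(\ell^2)$, each projection $1-V_iV_i^*$ dominates a projection equivalent to $1$, and so is equivalent to $1$. Hence $V_1V_0^*$ extends to a unitary in $\wt\N$. We use this unitary to conjugate the spectral measure of multiplication on $\Gamma_0$. With $V=V_1$, we obtain $\wt\N$-valued spectral measures $E_i$ on $\Gamma_i$ such that
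\[
|q|\,d\mu=c^{1/2}V^*\,dE_i\,Vc^{1/2}\quad\text{on }\Gamma_i,\qquad i=0,1.
\]
Put $a_i=\int|q|\,dE_i$, $L=a_0^{-1}+a_1^{-1}$ and $W_i=a_i^{-1/2}L^{-1/2}$. The measure $\wt\mu=\sum_iW_i^*E_i(\cdot)W_i$ has total mass $1$ and annihilates $q$. If $(b_0,b_1)$ is in the kernel of $[W_i^*\int q_j\,dE_i]$, then $a_0^{1/2}b_0=a_1^{1/2}b_1$, and this common vector is annihilated by $L$. Thus $b_0=b_1=0$, and $\wt\mu$ is rigid.

Write $\wt\Phi=\Phi_{\wt\mu}$ and $\wt F=F_{\wt\mu}$. The operator $R=L^{1/2}Vc^{1/2}$ intertwines the actions of $\M$ and satisfies $\mu=R^*\wt\mu R$. Therefore
\begin{equation}\label{compress}
\Phi=R^*\wt\Phi R+i\im\Phi(a).
\end{equation}

\smallskip
\textit{Step 2: the operators $\wt F(w)^*\wt F(z)$ generate a commutative unital $\ca$-algebra $\D\subseteq\wt\N$.} Compress $\wt F$ to finite dimensional subspaces and apply Lemma \ref{approx}. This exhibits $\wt F$ as a pointwise strong limit of finite matrices over $A(\Omega)$ of norm less than $1$, extended by zero. By Agler's theorem, (F2) and the first paragraph of the proof of Proposition \ref{decomp}, these functions have Agler decompositions over $B(\wt\H)$ in which $G_\alpha$ is diagonal. Apply Lemma \ref{rigid} with $B(\wt\H)$ in place of $\N$. The operators $G(w)^*G(z)$ form a commuting family that is closed under adjoints. Hence so do the operators $\wt F(w)^*\wt F(z)$.

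\smallskip
\textit{Step 3: the estimate.} Let $\sigma_m$ denote the $m$-th Fej\'er mean with respect to the rotations of $\Omega$, and put
\[
F_m=(1-\tfrac1m)\,\sigma_m\wt F=\sum_jA_jz^j.
\]
Then $A_j^*A_k\in\D$ for all $j,k$. Let $S=e^{i\theta}T\otimes1$, which again defines a representation of $A(\Omega)$. The operator $F_m(S)^*F_m(S)$ is the image of
\[
\sum_{j,k}A_j^*A_k\otimes(S^j)^*S^k\in\D\otimes\ca(S)
\]
under a $*$-homomorphism. Given a character $\chi$ of $\D$, choose scalar columns $v_j$ with $v_j^*v_k=\chi(A_j^*A_k)$, and put $v(z)=\sum_jv_jz^j$. Then $\|v\|_\infty\le1-\frac1m$, and the value of the displayed element at $\chi$ is $v(S)^*v(S)$. Hence $\|F_m(S)\|\le1-\frac1m$.

It follows that $\Psi_m=(1+F_m)(1-F_m)^{-1}$ satisfies $\re\Psi_m(S)\ge0$. Averaging over $\theta$ gives $\re(\sigma_l\Psi_m)(T\otimes1)\ge0$ for every $l$. Now $\Psi_m\to\wt\Phi$ locally uniformly, and $\sigma_l$ involves only finitely many Laurent coefficients. So $\re(\sigma_l\wt\Phi)(T\otimes1)\ge0$. By (\ref{compress}) we get $\re(\sigma_l\Phi)(T)\ge0$, and we let $l\to\infty$.
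\end{proof}

\section{Domains in several variables}

We first treat two domains, the ball $D=\bbB_2\subseteq\bbC^2$ and the tridisc $D=\bbD^3$. Let $Z$ be the unit sphere in the first case and $\bbT^3$ in the second. Let $\cP_m$ be the span of the functions $\ol x^\beta x^\gamma$ on $Z$, where $|\beta|=|\gamma|=m$. We regard these as functions on the surface $Z/\bbT$. Since $|x|$ is constant on $Z$, we have $\cP_j\subseteq\cP_m$ for $j\le m$. Consider the condition
\begin{itemize}
\item[$(*)$] every polynomial whose coefficients are matrices over $\N$, and which is contractive on $D$, belongs to $\cS(D,\N)$.
\end{itemize}

\begin{lem}\label{positive}
Assume $(*)$, and let $P\in\cP_m\odot M_k(\N)$ be positive on $Z$. Then $P$ is a pointwise weak operator limit of functions $V^*R(\cdot)V$, where $V$ is a matrix over $\N$ and $R$ is a matrix over $\cP_m$ that is positive on $Z$.
\end{lem}

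\begin{proof}
On $Z$, write $1=\sum_{|\beta|=m}c_\beta|x^\beta|^2$ with $c_\beta>0$. Write also $P=\sum\ol x^\beta P_{\beta\gamma}x^\gamma$ with $[P_{\beta\gamma}]$ selfadjoint. For small $\ep>0$, the formula
\[
F(x)=\big(\diag(c_\beta)-\ep[P_{\beta\gamma}]\big)^{1/2}\,(x^\gamma1_k)_{|\gamma|=m},
\]
whose last factor is a column, defines a homogeneous polynomial of degree $m$. On $Z$ we have $F^*F=1-\ep P\le1$. By the maximum principle and $(*)$, $F\in\cS(D,\N)$.

Let $F'$ have an Agler decomposition $(G,h)$, and use subscripts for homogeneous parts. Fix $x\in Z$. In (\ref{agler}) put $z=\lambda x$ and $w=\kappa x$ with $\lambda,\kappa\in\bbD$, and add the coefficients of $\ol\kappa^j\lambda^j$ for $0\le j\le m$. We get
\begin{equation}\label{jets}
1-\sum_{j=0}^mF_j'(x)^*F_j'(x)=\mathbf h(x)^*\big(1-\mathbf G(x)^*\mathbf G(x)\big)\mathbf h(x).
\end{equation}
Here $\mathbf h$ is the column $(h_0,\dots,h_m)$, and $\mathbf G=[G_{i-j}]_{i,j=0}^m$ is lower triangular. The matrix $\mathbf G(x)$ is a contraction, since it is a compression of the analytic Toeplitz operator with symbol $\lambda\mapsto G(\lambda x)$.

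Write $h_j(x)=Y_j(x)V_j$, where $Y_j(x)$ is the row $(x^\beta1_n)_{|\beta|=j}$ and $V_j$ is the column of coefficients of $h_j$. Put $Y=\diag(Y_j)$, and let $V$ be the column $(V_j)_j$. The right side of (\ref{jets}) is $V^*R(x)V$, where $R=Y^*(1-\mathbf G^*\mathbf G)Y\ge0$. The $i$-th block rows of $Y$ and $\mathbf GY$ are homogeneous of degree $i$, so the entries of $R$ lie in $\cP_m$.

Now let $F'$ converge pointwise strongly to $F$. Contractive holomorphic functions are locally equicontinuous, so Cauchy's formula gives $F_j'(x)\to F_j(x)$ strongly. Thus the left side of (\ref{jets}) converges weakly to $\ep P(x)$.
\end{proof}

We will apply this lemma to a function that records two unitaries at the crossings of a family of circles in $Z/\bbT$. Define $\ell_1,\ell_2,\ell_3\in\cP_1$ by
\begin{align*}
\ell_1&=|x_1|^2-|x_2|^2,& \ell_2&=\re x_1\ol x_2,& \ell_3&=\im x_1\ol x_2&&\text{if }D=\bbB_2,\\
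\ell_1&=\im x_1\ol x_3,& \ell_2&=\im x_2\ol x_3,& \ell_3&=\re x_1\ol x_2&&\text{if }D=\bbD^3.
\end{align*}
Let $Z_j\subseteq Z/\bbT$ be the zero set of $\ell_j$. For the ball, $Z_j$ is the circle $\{p+\zeta q:\zeta\in\bbT\}$, where $p$ and $q$ are orthogonal eigenvectors of the form $\ell_j$, of norm $1/\sqrt2$. For the tridisc, the three sets consist of two circles each, namely
\[
(\pm1,\zeta,1),\qquad(\zeta,\pm1,1),\qquad(\pm i,1,\zeta).
\]
From now on, a \textit{circle} is one of these, parametrized by $\zeta$. The following properties hold in both cases.
\begin{itemize}
\item[(a)] On a circle in $Z_j$, each $\ell_i$ with $i\neq j$ is a trigonometric polynomial of degree one with two simple zeros. The resulting four points, which we call \textit{nodes}, are distinct. Each node lies on exactly two circles.
\item[(b)] For $m\ge1$, the restrictions of $\cP_m$ to $Z_j$ are all the families of trigonometric polynomials of degree at most $m$ on its circles. Indeed, $\zeta$ is a restriction of an element of $\cP_1$. For the tridisc, so are $s$ and $s\zeta$, where $s$ is the sign that distinguishes the two circles. Products and conjugates of these functions give the rest.
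\item[(c)] The multigraph whose vertices are the circles and whose edges are the nodes is connected. It has $3$ vertices and $6$ edges for the ball, and $6$ vertices and $12$ edges for the tridisc.
\end{itemize}

\begin{lem}\label{interp}
For each circle $C$, let $t_C$ be an $M_k(\N)$-valued trigonometric polynomial of degree at most $6$. If these agree at the nodes, then they are the restrictions of some $P\in\cP_6\odot M_k(\N)$.
\end{lem}

\begin{proof}
By (b), choose $P_1\in\cP_6\odot M_k(\N)$ with the correct values on $Z_1$. On each circle in $Z_2$, the difference $t_C-P_1$ vanishes at the zeros of $\ell_1$. By (a) and (b), it equals $\ell_1P_2$ there, for a single $P_2\in\cP_5\odot M_k(\N)$. In the same way, $t_C-P_1-\ell_1P_2=\ell_1\ell_2P_3$ on the circles in $Z_3$, for some $P_3\in\cP_4\odot M_k(\N)$. Take $P=P_1+\ell_1P_2+\ell_1\ell_2P_3$.
\end{proof}

\begin{prop}\label{circles}
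If $(*)$ holds, then $\M$ is injective.
\end{prop}

\begin{proof}
A selfadjoint contraction $X$ lies in $\ca(e^{iX})$. By Lemma \ref{inj}, it therefore suffices to find, for given unitaries $u_1,u_2\in\N$, a model with $u_1,u_2\in\C(\pi,V)$.

On each circle $C$ choose a set $T_C$ of seven points that includes its four nodes. Let $L_{C,t}$, $t\in T_C$, be the corresponding Lagrange polynomials in $\zeta$, which have degree six. Index the standard basis $(e_t)$ of $\bbC^k$ by the union of the sets $T_C$.

We attach a unitary $u_{C,t}\in\N$ to each pair with $t\in T_C$. By (c), we can choose a spanning tree and two edges $t_1,t_2$ outside it. For $i=1,2$, put $u_{C,t_i}=u_i$ for one of the two circles through $t_i$. In all other cases put $u_{C,t}=1$. Define the rows
\[
f_C(\zeta)=\sum_{t\in T_C}L_{C,t}(\zeta)\,u_{C,t}\,e_t^*\in M_{1,k}(\N).
\]
At a node $t$ we have $f_C(t)^*f_C(t)=e_te_t^*$ for both circles through $t$. Lemma \ref{interp} therefore gives $P\in\cP_6\odot M_k(\N)$ with $P=f_C^*f_C$ on every circle $C$. Taking its real part, we may assume that $P$ is selfadjoint.

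For each $\ep>0$, compactness shows that $P+\ep+\lambda(\ell_1\ell_2\ell_3)^2$ is positive on $Z$ when $\lambda$ is large. The last term vanishes on the circles. Hence Lemma \ref{positive} yields a net $V_\alpha^*R_\alpha V_\alpha$, of the form described there, that converges to $P$ pointwise weakly on the circles.

By the matrix Fej\'er--Riesz theorem \cite{Ros}, on each circle $C$ we have $R_\alpha=g_{C,\alpha}^*g_{C,\alpha}$, where $g_{C,\alpha}$ is a polynomial in $\zeta$ of degree at most six whose coefficients are scalar square matrices of the same size as $R_\alpha$. For $\xi\in\H^k$ and $\zeta\in\bbT$,
\[
\|g_{C,\alpha}(\zeta)V_\alpha\xi\|\longrightarrow\|f_C(\zeta)\xi\|.
\]
So the nets $g_{C,\alpha}(\zeta)V_\alpha$ define operators $y_C(\zeta):\H^k\to\K$ into the ultraproduct. These operators intertwine the actions of $\M$ and satisfy $y_C^*y_C=f_C^*f_C$ on $\bbT$. The Lagrange formula passes to the ultraproduct, so $y_C$ is a polynomial of degree at most six.

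For $t\in T_C$ put $J_{C,t}=y_C(t)e_tu_{C,t}^*$. If $s\in T_C$ and $s\ne t$, then $f_C(s)e_t=0$, and so $y_C(s)e_t=0$. Hence
\[
y_C(\zeta)e_t=L_{C,t}(\zeta)J_{C,t}u_{C,t}.
\]
Compare the $(s,t)$ entries of $y_C^*y_C$ and $f_C^*f_C$ at a point outside $T_C$. This gives $J_{C,s}^*J_{C,t}=1$ for all $s,t\in T_C$. Thus the operators $J_{C,t}$ are all equal to one isometry $J_C:\H\to\K$.

Let $t$ be a node on the circles $C$ and $C'$. The square matrices $g_{C,\alpha}(t)$ and $g_{C',\alpha}(t)$ have the same modulus, so they differ by a scalar unitary matrix on the left. Hence there is a unitary $w_t\in\pi(B(\H))'$ with $y_C(t)=w_ty_{C'}(t)$. Multiplying by $e_t$ gives
\begin{equation}\label{node}
J_Cu_{C,t}=w_tJ_{C'}u_{C',t}.
\end{equation}
Let $V$ be one of the isometries $J_C$. By (\ref{node}) along the spanning tree, every $J_C$ is of the form $wV$ with $w$ a unitary in $\pi(B(\H))'$. Then (\ref{node}) at $t_i$ reads $Vu_i=s_iV$, with $s_i$ a unitary in $\pi(B(\H))'$. By (\ref{member}), $u_1,u_2\in\C(\pi,V)$.
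\end{proof}

To reach an arbitrary smooth domain, we show that it has the ball as an approximate retract. This is an instance of the scaling method, and a closely related statement is proved by Kim and Zhang \cite{KZ}. We give a direct proof because our maps must be continuous up to the boundary.

\begin{lem}\label{scaling}
Let $\Omega\subseteq\bbC^d$, $d\ge2$, be a bounded domain with $C^2$ boundary. There are maps $g_m:\ol\Omega\to\ol{\bbB_2}$ with coordinates in $A(\Omega)$, and holomorphic maps $\iota_m:\bbB_2\to\Omega$, such that $g_m\circ\iota_m$ converges pointwise to the identity.
\end{lem}

\begin{proof}
Write $z=(z_1,z')$ and $z_1=x+iy$. Choose a boundary point farthest from the origin. After an affine change of coordinates, this point is $0$ and $x\ge c|z|^2$ on $\ol\Omega$ for some $c>0$. Near $0$, the domain is given by
\[
x>\psi(y,z')+o(y^2+|z'|^2),
\]
where $\psi$ is a positive definite real quadratic form. After a linear change of $z'$, we have $\psi(0,z')=|z'|^2+\re Q(z')$, with $Q$ a holomorphic quadratic form. Positivity gives $|Q(z')|\le\theta|z'|^2$ for some $\theta<1$.

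Fix $0<\kappa<1$. As $N\to\infty$, the maximum of $\theta s+\kappa^2(1-s^2)^N$ on $[0,1]$ tends to $\max(\theta,\kappa^2)$. So we can choose $N\geq 1$ and $\ep>0$ with
\begin{equation}\label{choice}
\theta s+\kappa^2(1-s^2)^N\le1-\ep,\qquad0\le s\le1.
\end{equation}
If $C$ is large enough to absorb the terms involving $y$, then
\[
x+C|z_1|^2\ge\psi(0,z')-\tfrac\ep2|z'|^2
\]
for $z\in\ol\Omega$ near $0$. Hence there is $\delta>0$ such that, for $z\in\ol\Omega$ with $|z|\le\delta$,
\begin{equation}\label{local}
\re\frac{z_1}{1+Cz_1}=\frac{x+C|z_1|^2}{|1+Cz_1|^2}\ge(1-\ep)|z'|^2+\re Q(z').
\end{equation}
For $\lambda>0$ put $\chi=(1+\lambda z_1)^{-1}$, and define $\gamma_1,\gamma_2\in A(\Omega)$ by
\[
\gamma_1=\frac{z_1}{1+Cz_1}-\chi Q(z'),\qquad\gamma_2=\kappa\chi^Nz_2.
\]
Let $s=|1-\chi|$. Since $x\ge0$, we have $|\chi|^2\le1-s^2$. For $|z|\le\delta$, the inequalities (\ref{choice}) and (\ref{local}) give
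\[
\re\gamma_1\ge(1-\ep-\theta s)|z'|^2\ge|\gamma_2|^2.
\]
For $|z|\ge\delta$, the left side of (\ref{local}) is bounded below by a positive constant, while $\chi\to0$ uniformly as $\lambda\to\infty$. Thus, for a large fixed $\lambda$, the pair $(\gamma_1,\gamma_2)$ maps $\ol\Omega$ into the closure of
\[
\Sigma=\{w\in\bbC^2:\re w_1>|w_2|^2\}.
\]
So does $\gamma^t=(t^{-2}\gamma_1,t^{-1}\gamma_2)$, for every $t>0$.

Let $e$ be the first basis vector of $\bbC^{d-1}$, and put
\[
\iota^t(w)=\big(t^2(w_1+Q(w_2e)),\ tw_2e\big).
\]
At this point $x-\psi(y,z')=t^2(\re w_1-|w_2|^2)+o(t^2)$. So $\iota^t$ maps any given compact subset of $\Sigma$ into $\Omega$ when $t$ is small. Moreover, $\gamma^t(\iota^t(w))\to(w_1,\kappa w_2)$ uniformly on that set as $t\to0$.

The map $\beta(w)=(w_1+1)^{-1}(w_1-1,2w_2)$ is holomorphic near $\ol\Sigma$ and takes $\Sigma$ biholomorphically onto $\bbB_2$. Choose $r_m,\kappa_m\uparrow1$, and carry out the construction with $\kappa=\kappa_m$. The maps $g_m=\beta\circ\gamma^{t_m}$ and $\iota_m(z)=\iota^{t_m}(\beta^{-1}(r_mz))$ have the required properties when $t_m$ is small enough.
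\end{proof}

The only domain left is the bidisc, for which the answer is implicit in \cite{Sol, KK}.

\begin{prop}\label{bidisc}
The algebra $A(\bbD^2)$ dilates inside every von Neumann algebra.
\end{prop}

\begin{proof}
Let $T_1,T_2\in\M$ be commuting contractions. We apply Solel's dilation theorem \cite{Sol} to the trivial correspondences over $\N$; the same statement follows from the case of the identity automorphism in \cite{KK}. It provides a $*$-representation $\sigma$ of $\N$, having the identity representation on $\H$ as a direct summand, and commuting isometries $V_1,V_2\in\sigma(\N)'$ that co-extend $T_1,T_2$. Commuting isometries extend to commuting unitaries, so $\ol z^\beta z^\gamma\mapsto V^{*\beta}V^\gamma$ defines a u.c.p. map $C(\bbT^2)\to\sigma(\N)'$. Its compression to $\H$ is the required map into $\M$.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
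Let $\Omega\subseteq\bbC^d$, $d\ge1$, be a bounded domain with $C^2$ boundary or the polydisc $\bbD^d$.
\begin{itemize}
\item[(i)] If $\Omega$ is the bidisc or a planar domain with at most one hole, then $A(\Omega)$ is $\ca$-nuclear.
\item[(ii)] In all other cases, a von Neumann algebra $\M$ is injective if and only if $A(\Omega)$ dilates inside $\M\vt B(\ell^2)$. Moreover, a $\ca$-algebra $\fB$ is nuclear if and only if
\[
A(\Omega)\otimes_{\min}\fB=A(\Omega)\otimes_{\max}\fB.
\]
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{annulus}, Proposition \ref{bidisc} and Lemma \ref{ext}.

We turn to (ii). If $\M$ is injective, then so is $\M\vt B(\ell^2)$, and every uniform algebra dilates inside it. Conversely, assume that $A(\Omega)$ dilates inside $\M\vt B(\ell^2)$. For $d=1$ we apply Theorem \ref{holes}. For a smooth domain with $d\ge2$, let $D=\bbB_2$ and take $g_m,\iota_m$ from Lemma \ref{scaling}. For a polydisc, let $D=\bbD^3$ and let $g_m,\iota_m$ be the coordinate projection and inclusion.

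Let $F$ be a polynomial as in $(*)$. By Proposition \ref{decomp}, $F\circ g_m\in\cS(\Omega,\N)$. Hence $F\circ g_m\circ\iota_m\in\cS(D,\N)$, and in the limit $F\in\cS(D,\N)$. So $(*)$ holds, and $\M$ is injective by Proposition \ref{circles}.

Finally, recall that $\fB$ is nuclear if and only if $\sigma(\fB)'$ is injective for every $*$-representation $\sigma$; see \cite{BO}. Since $\sigma(\fB)'\vt B(\ell^2)$ is the commutant of the infinite ampliation of $\sigma$, the last assertion follows from Lemma \ref{ext}.
\end{proof}

\begin{rem}
Our arguments depend on exact extremality, and they give no lower bound for the ratio of the two norms. We do not know whether the norms can be equivalent for a non-nuclear $\fB$ in the situation of Theorem \ref{main}(ii).
\end{rem}

\section{An application to commuting contractions}

Three commuting contractions need not have a commuting unitary dilation \cite{Par}. Theorem \ref{main} shows that a second obstruction appears among the triples that do have one. Call such a triple \textit{dilatable}. The dilatable triples are exactly the images of $(z_1,z_2,z_3)$ under the representations of $A(\bbD^3)$.

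\begin{cor}
A properly infinite von Neumann algebra $\M$ is injective if and only if every dilatable triple $T$ in $\M$ admits a positive $\M$-valued measure $\mu$ on $\bbT^3$ with
\[
T^\beta=\int_{\bbT^3}z^\beta\,d\mu\quad\text{for all }\beta\in\mathbb Z_+^3.
\]
\end{cor}

\begin{proof}
The condition says that $A(\bbD^3)$ dilates inside $\M$. Since $\M\simeq\M\vt B(\ell^2)$, Theorem \ref{main} applies.
\end{proof}

Suppose now that a triple commutes with a unitary representation $u$ of a group on $\H$. Call a unitary dilation \textit{equivariant} if it commutes with a unitary representation on the dilation space whose restriction to $\H$ is $u$.

\begin{cor}
A discrete group $\G$ is amenable if and only if every dilatable triple that commutes with a unitary representation of $\G$ has an equivariant commuting unitary dilation.
\end{cor}

\begin{proof}
An equivariant dilation compresses to a u.c.p. map $C(\bbT^3)\to u(\G)'$. Conversely, $u$ lifts to the minimal Stinespring dilation of any such map \cite[Theorem 1.3.1]{Arv}. So the condition says that $A(\bbD^3)$ dilates inside $u(\G)'$ for every $u$. By Lemma \ref{ext} and Theorem \ref{main}, this holds if and only if $\ca(\G)$ is nuclear, that is, if and only if $\G$ is amenable \cite{BO}.
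\end{proof}

The same proofs apply to a single operator having the closure of a smooth planar domain with two or more holes as a complete spectral set, with normal boundary dilations in place of unitary ones. On the annulus, by Theorem \ref{annulus}, equivariant dilations exist for every group.

\end{document}
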